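\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\fm}{\mathfrak{m}}

\title[Prym loci and Hodge general Andreotti-Mayer loci]
{The Prym locus as the largest Hodge general component of a generalized Andreotti-Mayer locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
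\begin{abstract}
Ikeda proved that the Prym locus of double coverings of curves of genus $g$ branched at $2n\geq8$ points is an irreducible component of the locus where the higher base locus of the polarization has dimension at least $n-4$. We bound all components that contain a Hodge general abelian variety. For $n\geq5$ and $g+2n\geq80$, the Prym locus is the unique such component of maximal dimension. For all $g\geq1$ and $n\geq4$, the base locus and the higher base locus of a Hodge general abelian variety of this polarization type have dimension at most $n-2$ and $n-4$. We also construct larger components consisting of non-simple abelian varieties, which disprove the characterization of the Prym locus expected by Ikeda.
\end{abstract}
\maketitle

\section{Introduction}
Consider a double covering of a smooth complex projective curve of genus $g$, branched at $2n>0$ points. Its Prym variety has dimension $d=g+n-1$ and carries a polarization of type
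$$
\Delta=(\underbrace{1,\dots,1}_{n-1},\underbrace{2,\dots,2}_{g}).
$$
We write $\mathcal{R}_{g,2n}$ for the moduli space of such coverings, and $\mathcal{P}_{g,2n}$ for the closure of the set of their Prym varieties in the moduli space $\mathcal{A}_d^{\Delta}$. For $n\geq3$ the Prym map is injective \cite{NO}, so that $\dim\mathcal{P}_{g,2n}=3g+2n-3$.

The higher base locus $S(A,\cL)$ of a polarized abelian variety is the set of points at which every member of $|\cL|$ is singular. Ikeda \cite{I} introduced the loci
$$
\mathcal{N}_{d,m}^{\Delta}=\{(A,[\cL])\in\mathcal{A}_d^{\Delta}\mid\dim S(A,\cL)\geq m\}
$$
and obtained an analogue of the theorems of Andreotti-Mayer \cite{AM} on Jacobians and of Debarre \cite{D2} on unramified coverings.

\begin{theorem}[Ikeda \cite{I}]\label{ikeda}
For $n\geq4$, one of the irreducible components of $\mathcal{N}_{d,n-4}^{\Delta}$ is $\mathcal{P}_{g,2n}$.
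\end{theorem}

The proof is local along the Prym locus, and gives no information on other components. Ikeda expected that
\begin{equation}\label{expect}
\overline{\mathcal{N}_{d,n-4}^{\Delta}\setminus\mathcal{N}_{d,n-3}^{\Delta}}=\mathcal{P}_{g,2n}.
\end{equation}
The case $g=0$ has since been settled, using work of Chen \cite{C}.

\begin{theorem}[Huang-Jiang \cite{HJ}, Meng-Popa \cite{MP}]
A principally polarized abelian variety of dimension $d$ whose theta divisor has singular locus of dimension $d-3$ is a hyperelliptic Jacobian.
\end{theorem}

From now on $g\geq1$. We say that $(A,[\cL])$ is \emph{Hodge general} if the ring of Hodge classes of $A$ is $\mathbb{Q}[c_1(\cL)]$. Such an abelian variety is simple. The condition holds outside a countable union of subvarieties of $\mathcal{A}_d^{\Delta}$, and it holds at a very general point of $\mathcal{P}_{g,2n}$ by \cite{BP}. Our main result is the following.

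\begin{theorem}\label{main}
Assume that $n\geq5$ and $g+2n\geq80$. Let $\mathcal{Y}\subset\mathcal{N}_{d,n-4}^{\Delta}$ be an irreducible closed subvariety containing a Hodge general point. Then $\dim\mathcal{Y}\leq3g+2n-3$, and equality holds if and only if $\mathcal{Y}=\mathcal{P}_{g,2n}$.
\end{theorem}

In this range, Theorem~\ref{ikeda} is the special case $\mathcal{Y}\supset\mathcal{P}_{g,2n}$. Next, the locus $\mathcal{N}_{d,n-3}^{\Delta}$ removed in \eqref{expect} has no Hodge general point at all.

\begin{theorem}\label{martens}
Let $(A,[\cL])\in\mathcal{A}_d^{\Delta}$ be Hodge general. If $n\geq2$, then $\dim\Bs|\cL|\leq n-2$. If $n\geq4$, then $\dim S(A,\cL)\leq n-4$.
\end{theorem}

Prym varieties attain both bounds \cite[Corollary~2.8]{I}. For six branch points, where Theorem~\ref{ikeda} does not apply, the base locus takes the place of $S(A,\cL)$.

\begin{theorem}\label{six}
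Let $n=3$. Then $\mathcal{P}_{g,6}$ is an irreducible component of the locus $\{\dim\Bs|\cL|\geq1\}\subset\mathcal{A}_d^{\Delta}$. Any other component containing a Hodge general point has smaller dimension.
\end{theorem}

Some hypothesis on $\mathcal{Y}$ is necessary in Theorem~\ref{main}.

\begin{proposition}\label{example}
Assume that $n\geq6$, or that $n\geq4$ and $g\geq4$. Then $\mathcal{N}_{d,n-4}^{\Delta}\setminus\mathcal{N}_{d,n-3}^{\Delta}$ contains a family of indecomposable polarized abelian varieties of dimension greater than $\dim\mathcal{P}_{g,2n}$. In particular, \eqref{expect} is false.
\end{proposition}

The natural correction of \eqref{expect} is that every Hodge general point of $\mathcal{N}_{d,n-4}^{\Delta}$ lies in $\mathcal{P}_{g,2n}$. We do not prove this: components of smaller dimension are not excluded. Also, Theorem~\ref{main} leaves out $n=4$ and finitely many other pairs $(g,n)$.

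The paper is organized as follows. In Section~\ref{s2}, starting from Li's existence theorem \cite{L1}, we construct a family of stability conditions on a Hodge general abelian variety. In Section~\ref{s3}, we use it to define cohomological rank functions of $d$ variables, in the spirit of Jiang-Pareschi \cite{JP} and Lahoz-Rojas \cite{LR}. They take integer values at certain points determined by $\Delta$. In Section~\ref{s4}, this integrality bounds the scheme of translations that move a subvariety into the base locus. In Section~\ref{s5}, we apply the bounds to $S(A,\cL)$ and produce a curve of minimal class. In Section~\ref{s6}, we conclude by means of the heat equation.

\section{Stability conditions on Hodge general abelian varieties}\label{s2}
In this section, $X$ is an abelian variety of dimension $d\geq2$ whose ring of Hodge classes is $\mathbb{Q}[\ell]$ for an ample rational class $\ell$, and $H$ is a very ample invertible sheaf. For $\cG\in D^b(X)$, let $F_{\cG}(t_1,\dots,t_d)$ be the symmetric polynomial, affine in each variable, such that
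$$
F_{\cG}(s,\dots,s)=\int_X\ch(\cG)e^{s\ell}.
$$
It determines $\ch(\cG)$. In terms of the elementary symmetric polynomials $e_p$, the Pontryagin product is given by
\begin{equation}\label{pont}
e_p*e_{p'}=\tbinom{p+p'}{p}e_{p+p'}
\end{equation}
(see \cite[\S16.5]{BL}). If the $t_i$ are distinct, Lagrange interpolation for the polynomials $\prod_i(s+t_i)$ gives
\begin{equation}\label{lag}
F(t')=F(t)+\sum_k\frac{\prod_i(t'_i-t_k)}{\prod_{i\neq k}(t_i-t_k)}\,\partial_kF(t)
\end{equation}
for every symmetric multi-affine $F$.

Let $\mathfrak{U}$ be the set of linear maps $\sZ:\mathbb{R}[\ell]\to\mathbb{C}$ such that $\sZ(e^{s\ell})$ is a polynomial of degree $d$ in $s$ whose roots $\tau_1,\dots,\tau_d$ lie in the upper half-plane. We call a stability condition \cite{B} \emph{admissible} if it is numerical, has the support property, and has central charge in $\mathfrak{U}$. We need the following case of a conjecture of Li \cite[Conjecture~1.1]{L2}, and include a proof.

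\begin{proposition}\label{stab}
For every $\sZ\in\mathfrak{U}$ and every determination of the phase of $\sZ(\cO_x)$, there is a unique admissible stability condition with these data. It depends continuously on them.
\end{proposition}

We first recall some known facts. We denote phases by $\phi$, and the largest Harder-Narasimhan phase by $\phi^+$.
\begin{enumerate}
\item[(S1)] For an embedding $\iota:X\to\mathbb{P}^N$ with hyperplane class $h$, there are stability conditions with central charge $-\int e^{-(b+\sqrt{-1}a)h}\ch(\iota_*\cG)$ and $a$ arbitrarily large \cite[\S\S5--6]{L1}. They are admissible for $a\gg0$, since $\iota_*$ is injective on $\mathbb{Q}[\ell]$ and the $\tau_k$ stay at bounded distance from a fixed positive multiple of $b+\sqrt{-1}a$.
\item[(S2)] A stability condition $\sigma$ is invariant under translations and under $\Pic^0(X)$ \cite[Theorem~3.5.1]{P}. The sheaves $\cO_x$ and the simple semihomogeneous bundles are stable \cite[Theorem~1.1, Corollary~2.16]{FLZ}.
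\item[(S3)] Stability conditions can be pulled back and pushed forward by the multiplication $[N]$ (\cite[Lemma~5.3]{L1}, whose proof applies to any abelian variety). So there is $\sigma^{(N)}$ for which $[N]^*\cG$ has the phases and the central charge that $\cG$ has for $\sigma$. Combining this with $\otimes H$, we obtain $\sigma_b$ with central charge $v\mapsto\sZ(e^{b\ell}v)$ for $b\in\mathbb{Q}$. These operations preserve the support inequality, after the corresponding linear change of classes.
\item[(S4)] Every object is a direct summand of a finite complex of sums of powers of $H$, which can be taken in degrees $\leq0$ if the object is in $D^{\leq0}$. If $\cG_\theta$ denotes the part of $\cG$ with phases in $(\theta,\theta+1]$, then $\im(e^{-\pi\sqrt{-1}\theta}\sZ(\cG_\theta))$ is subadditive in triangles. Integrating over $\theta$, so is the mass.
\end{enumerate}

Let $E_s$ be a simple semihomogeneous bundle of slope $s\ell$. For $s<s'$ there are nonzero morphisms $\cO_x[-d]\to E_s\to E_{s'}\to\cO_x$. For an admissible $\sigma$, the argument of $\sZ(e^{s\ell})$ increases by $d\pi$ along $\mathbb{R}$. Hence the phase of $E_s$ has no jumps, and
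\begin{equation}\label{phase}
\phi(E_s)=\phi(\cO_x)+\frac1\pi\sum_k\arg(s-\tau_k),\qquad\arg\in(-\pi,0).
\end{equation}

The next lemma is a form of the positivity lemma of Bayer and Macr\`i \cite{BM}.

\begin{lemma}\label{family}
Let $Y$ be a smooth projective variety of dimension $k$. If all fibers of $\mathcal{V}\in D^b(Y\times X)$ over $Y$ have phases in $[a,b]$, then $R\mathrm{pr}_{X*}\mathcal{V}$ has phases in $[a-k,b]$. In particular, $\phi^+(\cG\otimes H^{-1})\leq\phi^+(\cG)$, and the extreme phases of $\cG$ for $\sigma_b$ are nondecreasing in $b$.
\end{lemma}
\begin{proof}
Let $\cE$ be semistable of phase $>b$. Then $R\mathrm{Hom}(\cE,R\mathrm{pr}_{X*}\mathcal{V})$ is the hypercohomology of a complex on $Y$ whose derived fibers lie in positive degrees. So it vanishes in degree $0$. The lower bound follows in the same way by Grothendieck duality. For the last assertion, write $H^{-1}$ as the Fourier-Mukai transform of a vector bundle on $\Pic^0(X)$, and use (S2) and (S3).
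\end{proof}

\begin{lemma}\label{unique}
An admissible $\sigma$ is determined by $\sZ$ and $\phi(\cO_x)$. It belongs to a continuous family of admissible stability conditions whose central charges are obtained from $\sZ$ by all substitutions $s\mapsto us+\beta$ with $u>0$, $\beta\in\mathbb{R}$.
\end{lemma}
\begin{proof}
By \cite[Proposition~1.15]{L2}, two stability conditions with the same central charge differ by an even shift, provided that both satisfy
$$
\phi^+(\cG\otimes H^{-1})\leq\phi(\cG),\qquad\phi^+(\cG\otimes H)<\phi(\cG)+1
$$
for all semistable $\cG$. We show that $b\mapsto\phi^+_{\sigma_b}(\cG)$ is Lipschitz on $\mathbb{Q}\cap[0,1]$, with a constant independent of $\cG$. Then the criterion applies to $\sigma^{(N)}$ for $N\gg0$, and uniqueness follows.

Fix $\cG$. Put $\sigma'=(\sigma_b)^{(N)}$, and define $\epsilon$ by $c_1(H)=N^2\epsilon\ell$. We claim that the cone of the map $[N]^*\cG\to[N]^*\cG\otimes H$ given by a nonzero section of $H$ has $\sigma'$-mass $O(\epsilon)$, uniformly in $b$. By (S4), we may assume that $M=[N]^*\cG$ is invertible. Let $\phi$ be its phase, and let $\mathcal{I}\neq0$ be the image of $M\to M\otimes H$ in the heart of phases $(\phi-\frac12,\phi+\frac12]$. The phases of $\mathcal{I}$ lie between those of $M$ and $M\otimes H$, which differ by $O(\epsilon)$ by \eqref{phase}. This remains true after deforming $\sZ'$ to $\sZ'+\sqrt{-1}\,\delta\,\sZ'(M)\rk$ for a fixed small $\delta>0$, because $M$ and $M\otimes H$ stay stable and the new factors of $\mathcal{I}$ stay in the same heart. Thus $\zeta=\sZ'(\mathcal{I})/\sZ'(M)$ satisfies $0<\re\zeta\leq1$ and
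$$
\arg\zeta=O(\epsilon),\qquad\arg(\zeta+\sqrt{-1}\,\delta\rk\mathcal{I})=\arg(1+\sqrt{-1}\,\delta)+O(\epsilon).
$$
Hence $\rk\mathcal{I}/\re\zeta=1+O(\epsilon)$. Since the rank is an integer, $\rk\mathcal{I}=1$ and $\zeta=1+O(\epsilon)$. The kernel and the cokernel therefore have central charge $O(\epsilon)$. Each has phases in an interval of length $\frac12$, which proves the claim.

Suppose that $\phi^+(\cG)$ increases by at least $\eta\in(0,\frac12)$ from $\sigma_b$ to $\sigma_{b+\epsilon}$. By (S4), the mass of the cone is then at least $\sin(\pi\eta)$ times the mass of the first $\sigma_{b+\epsilon}$-factor of $\cG$. The latter is bounded below by the support property. Hence the monotone function $b\mapsto\phi^+_{\sigma_b}(\cG)$ is uniformly continuous. Its value at $b$ is the phase of a class $v_b$ satisfying the support inequality, and $v_b$ ranges in a finite set because the mass of $\cG$ is bounded. The support inequality bounds the derivative of the phase of $v_b$ independently of $\cG$. This gives the Lipschitz bound.

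Finally, (S3) realizes a dense set of the substitutions $s\mapsto us+\beta$, with locally uniform support constants. Bridgeland's deformation theorem and the uniqueness give the family.
\end{proof}

In the next proof we contract all roots but one to a point. This idea is used for threefolds in \cite{BMS}. We write $e^{\infty\ell}$ for the class of a point.

\begin{lemma}\label{cone}
Let $\cG$ be semistable for an admissible $\sigma$. Then $\ch(\cG)$ is a nonnegative combination of the $d$ classes $\pm e^{s_k\ell}$, $s_k\in\mathbb{R}\cup\{\infty\}$, whose central charges lie on $\mathbb{R}_{>0}\sZ(\cG)$.
\end{lemma}
\begin{proof}
These classes form a basis of $\sZ^{-1}(\mathbb{R}\sZ(\cG))$. Suppose that the coefficient at $s_d$ is negative. We may assume that $\cG$ is stable, and then, deforming $\sigma$ slightly, that $s_d\in\mathbb{Q}\cup\{\infty\}$. By (S3) and the Fourier-Mukai transform, which replaces $X$ by its dual, we reduce to $s_d=\infty$. Passing again to a stable factor, rotating $\sigma$ and shifting $\cG$, we arrange that $\phi(\cO_x)=1$ and $\phi(\cG)=0$.

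Write $F(t,y)=yF^1(t)+F^0(t)$ for $t\in\mathbb{R}^{d-1}$. Then $\im\sZ$ is a positive multiple of $F^1(t)$ for $t=(-s_1,\dots,-s_{d-1})$, and our assumption reads $F^0_{\cG}(t)>0$. Note that $F_{\cG}$ is not constant.

Let $\cE$ be semistable of phase $0$. By Lemma~\ref{family}, the convolution of $\cE$ with the structure sheaf of a smooth curve has $F^1(t)\leq0$. By \eqref{pont} and $F^1_{\cE}(t)=0$, this is the case $c=0$ of
\begin{equation}\label{bm}
F^0_{\cE}(t)\leq\sum_i(t_i-c)^2\,\partial_iF^1_{\cE}(t).
\end{equation}
By (S3) and continuity, \eqref{bm} holds for all $c\in\mathbb{R}$.

Lemma~\ref{unique} gives a family $\sigma_{\beta,u}$, $0<u\leq1$, in which $t$ is replaced by $\beta+ut$. Let $G=G_{\beta,u}$ be the polynomial of the part of $\cG$ with phases $\leq0$. Since $\cG$ and $\cO_x[-1]$ are distinct $\sigma$-stable objects of the same phase, we have $\cG\in D^{\leq0}$ and $\cG^\vee\in D^{\leq d-2}$. By (S4) and \eqref{phase}, there is $R$ such that $G=0$ for $\beta\geq R$ and $G=F_{\cG}$ for $\beta\leq-R$. In between, $G$ is constant off a locally finite set of algebraic curves. When $\beta$ increases across one of them, $G$ decreases by $F_{\cE}$ for a semistable $\cE$ of phase $0$, by Lemma~\ref{family}.

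Let $a(u)$ be the sum of the numbers $F^0_{\cE}(\beta+ut)$ over all these crossings at height $u$. Then $a(1)=F^0_{\cG}(t)$. We use the identity
\begin{equation}\label{symm}
\partial_iF(t,y)=F^1(t)+(y-t_i)\partial_iF^1(t).
\end{equation}
Integrating the derivative of $\beta\mapsto G(\beta+ut,\beta)$ between its jumps, we obtain
\begin{equation}\label{integral}
a(u)=F_{\cG}(-R+ut,-R)+\int_{-R}^R(d\cdot f-u\,\partial_uf)\,d\beta,
\end{equation}
where $f=G^1(\beta+ut)$. In particular, $a$ is continuous. Along a crossing curve, the point $t'=\beta(u)+ut$ satisfies $u\,dt'_i/du=t'_i-c$ for some $c=c(u)$. By \eqref{symm} with $y=c$,
$$
u\frac{d}{du}F^0_{\cE}(t')=-\sum_i(t'_i-c)^2\,\partial_iF^1_{\cE}(t').
$$
So $(ua)'\leq0$ by \eqref{bm}, and $a(u)\geq a(1)/u$. On the other hand, $f$ is continuous and piecewise polynomial, and it is bounded by (S4). Hence $J(u)=\int_{-R}^Rf\,d\beta$ is bounded, while \eqref{integral} gives $-uJ'(u)\geq a(1)/u+O(1)$. This is impossible as $u\to0$.
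\end{proof}

\begin{proof}[Proof of Proposition~\ref{stab}]
By (S1), Lemma~\ref{unique} and the deformation theorem, the admissible stability conditions form a nonempty open subset of the connected space of pairs $(\sZ,\phi(\cO_x))$. By Lemma~\ref{cone}, semistable objects satisfy
$$
\|\ch(\cG)\|\leq|\sZ(\cG)|\max_s\frac{\|e^{s\ell}\|}{|\sZ(e^{s\ell})|}.
$$
This constant is locally bounded on $\mathfrak{U}$. By the deformation theorem, the subset is also closed.
\end{proof}

\section{Rank functions and the genus of curves}\label{s3}
In Sections~\ref{s3}--\ref{s5}, we fix a Hodge general $(A,[\cL])\in\mathcal{A}_d^\Delta$ with $n\geq2$ and $\cL$ symmetric. Let $X=\Pic^0(A)$, let $\varphi:A\to X$ be the polarization isogeny, and define $\ell$ by $\varphi^*\ell=c_1(\cL)$. In a suitable integral basis,
$$
\ell=\sum_{i<n}dx_i\wedge dy_i+\frac12\sum_{i\geq n}dx_i\wedge dy_i.
$$
Chern characters on a torus are integral. Multiplying the $i$-th term of $\ell$ by $t_i$, we therefore get
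\begin{equation}\label{int}
F_{\cG}\in\mathbb{Z}\Bigl[t_1,\dots,t_{n-1},\frac{t_n}2,\dots,\frac{t_d}2\Bigr],\qquad F_{\cO_X}=2^{-g}t_1\cdots t_d.
\end{equation}
For a subscheme $Y$ of dimension $\leq p$, let $m_p(Y)$ be the coefficient of $e_p$ in $F_{\cO_Y}$. If $\dim Y=p\leq n-1$, it is a positive integer, which we call the \emph{class} of $Y$.

For $t\in\mathbb{R}^d$ with distinct entries, the elements of $\mathfrak{U}$ with imaginary part $F(t)$ are
\begin{equation}\label{charges}
\sZ=\sum_kc_k\,\partial_kF(t)+(c_0+\sqrt{-1})F(t),\qquad c_0\in\mathbb{R},\quad c_1,\dots,c_d>0.
\end{equation}
We choose $\phi(\cO_x)\in(0,1)$. The heart $\sA_t$ of phases $(0,1]$ does not depend on the $c_k$, since no phase can cross an integer while $\im\sZ$ is fixed. We denote its cohomology functors by $H^i_t$, and define
$$
h^i(\cG;t)=F_{H^i_t(\cG)}(t)\geq0.
$$
These functions are symmetric in $t$, their alternating sum is $F_{\cG}$, and they behave like dimensions in long exact sequences. An entry $\pm\infty$ in place of $t_k$ will mean the limit after division by $|t_k|$. We write $a^{[k]}$ for $k$ entries equal to $a$, and compare tuples entrywise, up to permutation.

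\begin{proposition}\label{rank}
\begin{enumerate}
\item The function $h^i(\cG;t)\prod_k(1+t_k^2)^{-1/2}$ is Lipschitz in the variables $\arctan t_k$. So $h^i$ is defined on $[-\infty,\infty]^d$. Moreover, $h^i(\cG;\infty,t')=h^{i+1}(\cG;-\infty,t')$.
\item For $E_s$, only the $h^i$ with $i=\#\{k\mid s+t_k<0\}$ can be nonzero. For a sheaf, $h^i=0$ if $i<0$, or if $i>0$ and all $t_k\gg0$. For a reduced curve $\Gamma$, we have $h^i(\cO_\Gamma;t)=0$ if $i>1$.
\item If, on an open set, $h^i(\cG;t)=0$ for all $i>0$ or for all $i<0$, then $h^0(\cG;t)$ is convex in each variable there.
\item Fix $t'\in(\mathbb{Q}\cup\{\infty\})^{d-2}$. Near a point of $[-\infty,\infty]\times\mathbb{R}$ off the diagonal, $h^i(\cG;x,y,t')$ agrees at each point with one of finitely many polynomials $a+b(x+y)+cxy$.
\item If $t'\in(\mathbb{Z}\cup\{\infty\})^{n-1}$, then $h^i(\cG;t',2^{[g]})\in\mathbb{Z}$.
\end{enumerate}
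\end{proposition}
\begin{proof}
(1) Where the entries are distinct, $h^i$ is continuous and is locally given by finitely many polynomials, by the support property. Put $\theta_k=\arctan t_k$ and $\tilde F=F\prod\cos\theta_k$. The map $\partial\tilde F/\partial\theta_k+\sqrt{-1}\tilde F$ is a limit of positive multiples of the maps \eqref{charges}. By (S4), its value on $H^i_t(\cG)$ is bounded independently of $t$. This gives the Lipschitz bound. When an entry passes through infinity, $\phi(\cO_x)$ passes through $1$, which gives the last formula.

(2) Use \eqref{phase} and (S4). Since $\cO_x\in\sA_t$, we have $\sA_t\subset D^{\leq0}$, so sheaves have no negative cohomology. For $\Gamma$, apply Lemma~\ref{family} to its normalization.

(3) For very general $t$, we have $F(t)>0$ on all nonzero objects of $\sA_t$. So $\mathcal{Q}=H^0_t(\cG)$ is the highest or the lowest cohomology of $\cG$. If $t'$ strictly interlaces $t$, then \eqref{lag} shows that $\sA_{t'}$ is obtained by rotating one of the stability conditions \eqref{charges} by $\pm\frac12$. Hence $\mathcal{Q}$ has $\sA_{t'}$-cohomology only in degree $0$ and one adjacent degree. The long exact sequence gives
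$$
h^0(\cG;t')\geq h^0(\mathcal{Q};t')\geq F_{\mathcal{Q}}(t').
$$
By continuity, this holds whenever $t'$ differs from $t$ in one entry. Thus $F_{\mathcal{Q}}$ provides a supporting line.

(4), (5) After a rational M\"obius transformation, all entries under consideration are finite. Separate the entries of $t$ by perturbations $\epsilon a_k$ with distinct $a_k$, and let $F_\epsilon$ be the polynomial of $H^i(\cG)$ at the perturbed point $t_\epsilon$. By the proof of (1), the gradient of $F_\epsilon$ at $t_\epsilon$ is bounded. The coefficients in \eqref{lag} for the pair $t_\epsilon,t$ are $O(\epsilon)$. Hence $F_\epsilon(t)\to h^i(\cG;t)$, and (5) follows from \eqref{int}.

For (4), take $x\neq y$ different from the entries of $t'$, and perturb only $t'$. By \eqref{lag} again, the polynomials $F_\epsilon(\cdot,\cdot,t')$ and $F_\epsilon(\cdot,\cdot,t'_\epsilon)$ differ by $O(\epsilon)$. The first lies in a fixed lattice. The second has coefficients $O(1/|x-y|)$, because its value and its gradient at $(x,y)$ are bounded. This proves (4) for such $(x,y)$, and for the others by continuity.
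\end{proof}

\begin{lemma}\label{limit}
Let $h(x,y)=h^i(\cG;x,y,t')$ with $t'$ as in Proposition~\ref{rank}~(4). Assume that $h$ is convex in $y$ on an open interval $J$ for $x\gg0$, and that $h(\infty,y)=0$ on $J$. Then for $y\in J$, the function $h(x,y)$ is constant for $x\gg0$, and this eventual value does not depend on $y$. The same holds at $-\infty$.
\end{lemma}
\begin{proof}
The first assertion follows from Proposition~\ref{rank}~(4). For $y$ outside a discrete set, $h$ is a single polynomial $a+b(x+y)+cxy$ near $(\infty,y)$, and the hypothesis forces $b=c=0$. So the eventual value is piecewise constant in $y$. It is also convex, hence constant.
\end{proof}

We shall often use the following observation. A convex function on $[1,\infty)$ with a finite limit is nonincreasing. If it takes integer values at the integers, it drops by at least $1$ at each step until it reaches its limit.

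For a subscheme $Y$, let $\rho_Y(t)=F_{\cO_X}(t)-h^0(\mathcal{I}_Y;t)$ be the rank of $\cO_X\to\cO_Y$, where all $t_k>0$. It is nonnegative, concave in each variable, and equal to $F_{\cO_Y}$ for $t\gg0$. Hence
\begin{equation}\label{positive}
\rho_Y(t)>0\quad\text{if at most $\dim Y$ entries of $t$ are infinite.}
\end{equation}
The next argument follows Castelnuovo's method.

\begin{proposition}\label{genus}
Let $n\geq3$. A reduced curve $\Gamma\subset X$ of class $m$ satisfies $-\chi(\cO_\Gamma)\leq m(d+g+m-2)$.
\end{proposition}
\begin{proof}
We have $h^1(\cO_\Gamma;\infty,u)=h^2(\cO_\Gamma;-\infty,u)=0$. So for $u>0$, the function $h^1(\mathcal{I}_\Gamma;\infty,u)=m-\rho_\Gamma(\infty,u)$ is bounded and convex in each variable, and it vanishes for $u\gg0$. Applying Lemma~\ref{limit} to one entry at a time, we see that its eventual value along $u=(x,1^{[n-3]},2^{[g]})$ is $0$. At $x=1$ it is at most $m-1$ by \eqref{positive}. Hence it vanishes at $u=(m,1^{[n-3]},2^{[g]})$.

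For this $u$, the function $h^2(\mathcal{I}_\Gamma;x,u)$ is convex in $x\in\mathbb{R}$. Its slopes at both infinities vanish by Proposition~\ref{rank}~(1), so it is constant. For $x\geq0$ it equals $h^1(\cO_\Gamma;x,u)$, whose eventual value is $0$ by Lemma~\ref{limit}. Therefore
$$
0\leq F_{\cO_\Gamma}(0,u)=\chi(\cO_\Gamma)+m(d+g+m-2).\qedhere
$$
\end{proof}

\section{Translates contained in the base locus}\label{s4}
The sheaf $\cL\otimes H^0(\cL)^\vee$ and its evaluation section descend to a simple semihomogeneous bundle $E$ on $X$ and a section $s$. We have $\ch(E)=2^ge^\ell$ and $\chi(E)=1$. Let $B$ be the zero scheme of $s$, and let $S$ be the set where $s$ vanishes to order at least $2$. Both are symmetric, and
$$
\varphi^{-1}(B)=\Bs|\cL|,\qquad\varphi^{-1}(S)=S(A,\cL).
$$
For a reduced subscheme $Z\subset X$, we consider the scheme
$$
T(Z)=\bigcap_{z\in Z}(B-z),
$$
which is an analogue of the theta-dual of Pareschi and Popa \cite{PP}.

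\begin{proposition}\label{bezout}
Let $Z\neq\emptyset$ be reduced of pure dimension $j\leq n-2$, and let $T=T(Z)$.
\begin{enumerate}
\item $\dim T\leq n-2-j$ and $m_{n-2-j}(T)\leq1$.
\item If $1\leq j\leq n-3$ and $\dim T\leq n-3-j$, then $m_{n-3-j}(T)\leq3$.
\item If $j=n-3$ and $\dim T=1$, then $\chi(\cO_T)\leq1-d-g$.
\item If $j=n-4\geq1$ and $\dim T\leq1$, then $\chi(\cO_T)\leq30-m_1(T)(d+g+7)$.
\end{enumerate}
\end{proposition}

We begin with some preparation. Let $\alpha:X\times X\to X$ be the addition, and put
$$
\Phi(\cG)=\bigl(R\mathrm{pr}_{2*}(\mathrm{pr}_1^*\cG\otimes\alpha^*E)\bigr)^\vee.
$$
This is an anti-equivalence, since the Fourier-Mukai transform of $E$ is invertible. It sends $\cO_X$ to $\cO_X$, and $\cO_z$ to a translate of $E^\vee$. By \eqref{pont},
$$
F_{\Phi\cG}(t)=\prod_k(t_k-1)\,F_{\cG}(t^*),\qquad t_k^*=\frac{t_k}{t_k-1}.
$$
After conjugating central charges, $\Phi$ preserves admissibility. So Proposition~\ref{stab} gives
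\begin{equation}\label{dual}
h^i(\Phi\cG;t)=\prod_k|t_k-1|\;h^{\nu-i}(\cG;t^*),\qquad\nu=\#\{k\mid t_k<1\},
\end{equation}
where the shift is determined by the case $\cG=\cO_z$.

By base change, the triangle $\Phi\cO_Z\to\cO_X\to\Phi\mathcal{I}_Z$ lies in $D^{\leq0}$, and $\mathcal{H}^0(\Phi\mathcal{I}_Z)=\cO_T$. We study
$$
q(t)=h^0(\Phi\mathcal{I}_Z;t)
$$
on the region where all entries are positive and at most one is less than $1$. There $h^i(\Phi\mathcal{I}_Z;t)=0$ for $i>0$, by \eqref{dual} and the inclusion $\mathcal{I}_Z\subset\cO_X$. Hence $q$ is convex in each variable. For $t\gg0$ it equals $F_{\cO_T}$.

We can write $q=q^\circ+h^1(\Phi\cO_Z;t)$, where $q^\circ(t)=F_{\mathcal{Q}}(t)$ for a quotient $\mathcal{Q}$ of $\cO_X$ in $\sA_t$. Since $\cO_X$ is stable for all the central charges \eqref{charges}, we have $\partial_kF_{\mathcal{Q}}(t)\leq F_{\mathcal{Q}}(t)/t_k$. Hence
\begin{equation}\label{mono}
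q^\circ(t)/t_k\ \text{is nonincreasing in }t_k.
\end{equation}
If all $t_k\geq1$, then $q=q^\circ\leq F_{\cO_X}$. By \eqref{positive} and \eqref{dual}, on this region
\begin{equation}\label{strict}
q(t)<F_{\cO_X}(t)\quad\text{if at most $j$ entries are equal to $1$.}
\end{equation}

\begin{lemma}\label{pure}
Let $t'\in[1,\infty]^{d-1}$ have rational or infinite entries, fewer than $j$ of which are equal to $1$. Then $q(x,t')=q^\circ(x,t')$ for $x$ near $1$.
\end{lemma}
\begin{proof}
By \eqref{dual}, we must show that $h^0(\cO_Z;x,u)=0$ for $x\ll0$, when $u$ has $j'<j$ infinite entries. We have $h^0(\cO_Z;-\infty,u)=h^{-1}(\cO_Z;\infty,u)=0$. By Lemma~\ref{limit}, we may therefore take all finite entries of $u$ very negative. Now $\cO_Z$ embeds in a twist of $\cO_Y$, for a complete intersection $Y\supset Z$ of dimension $j$. The Koszul resolution has length $d-j$, and its terms have cohomology only in degree $d-j'>d-j$. Hence $h^0$ vanishes.
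\end{proof}

\begin{lemma}\label{persist}
Let $c\in\mathbb{Q}_{\geq1}^{d-p-1}$ have at most $j$ entries equal to $1$, and assume that $q(\infty^{[p+1]},c)=0$. Let $c'$ be obtained by raising one entry of $c$ to a rational number greater than $\max c$. Then $\dim T\leq p$, and $q(\infty^{[p]},y,c')$ is nonincreasing in $y\geq1$ with eventual value $m_p(T)$.
\end{lemma}
\begin{proof}
By \eqref{mono}, $q(\infty^{[p+1]},c'')=0$ for all $c''\geq c$. Taking $c''\gg0$, we get $\dim T\leq p$.

Let $c''\geq c'$ be rational. We claim that the vanishing persists when any one entry $x_0$ of $c''$ is slightly decreased. This is clear unless $x_0$ equals the corresponding entry of $c$. In that case, replace it by a variable $x$, and replace the raised entry by a variable $y$ between $\max c$ and its value in $c''$. By Proposition~\ref{rank}~(4), $q$ is a single symmetric polynomial on some rectangle $(x_0-\epsilon,x_0)\times J$. It vanishes on $x=x_0$, so it has the form
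$$
\kappa(x_0-x)(y-x_0),\qquad\kappa\geq0.
$$
Since $(y-x_0)/y$ is strictly increasing, \eqref{mono} and Lemma~\ref{pure} force $\kappa=0$. They also allow us to increase $y$ back to its value in $c''$. This proves the claim.

By Lemma~\ref{limit}, the eventual value of $q(\infty^{[p]},y,c'')$ does not change when we increase the entries of $c''$ one at a time. For $c''\gg0$ it is $m_p(T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bezout}]
(1) Put $p=n-2-j$ and $c=(1^{[j]},2^{[g]})$. At $(\infty^{[p+1]},c)$ we have $F_{\cO_X}=1$, and $q$ is an integer. So \eqref{strict} gives
\begin{equation}\label{vanish}
q(\infty^{[n-1-j]},1^{[j]},2^{[g]})=0.
\end{equation}
We apply Lemma~\ref{persist} with $y=1$, and let $c'$ tend to $c$. This gives $\dim T\leq p$ and $m_p(T)\leq q(\infty^{[p]},1,c)\leq1$.

(2) Put $p=n-3-j$, $w=(1^{[j-1]},2^{[g]})$ and $Q(y,x)=q(\infty^{[p+1]},y,x,w)$. By \eqref{vanish}, $Q$ is nonincreasing in $x,y\geq1$, and $Q(1,1)\leq1$. By Lemma~\ref{persist}, $Q(y,3)$ has eventual value $m_{p+1}(T)=0$. By Lemma~\ref{limit}, so does $Q(y,2)$. Integrality gives $Q(2,2)=0$. Applying Lemma~\ref{persist} to $c=(2,2,w)$ as in (1), and then \eqref{strict}, we get
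\begin{equation}\label{three}
m_p(T)\leq q(\infty^{[p]},1,2,2,w)\leq3.
\end{equation}

(3), (4) Put $m=m_1(T)$. Suppose that
\begin{equation}\label{flat}
q(\infty,\infty,c)=0,\qquad y\geq\max c,\qquad q(\infty,y,c)\leq m.
\end{equation}
On the region $t'\geq(y,c)$, the function $q(\infty,t')$ has asymptotic slope $0$ in each variable. So it is nonincreasing, and hence identically $m$. In the same way, $q-F_{\cO_T}$ is nonincreasing on $t\geq(y,y,c)$, and along $(x,y,c)$ for $x\geq1$. Since it vanishes for $t\gg0$, we obtain
$$
\chi(\cO_T)+m\,e_1(1,y,c)=F_{\cO_T}(1,y,c)\leq F_{\cO_X}(1,y,c).
$$
For (3), condition \eqref{flat} holds with $c=(1^{[j]},2^{[g]})$ and $y=2$, by the proof of (1). For (4), we take $c=(3,2,w)$. By \eqref{three} and $Q(2,2)=0$, we have $q(\infty,2,c)\leq3$. So \eqref{flat} holds with $y=5$, by Lemma~\ref{persist} and integrality. In both cases the last inequality is the assertion.
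\end{proof}

\begin{proof}[Proof of Theorem~\ref{martens}]
The first bound is Proposition~\ref{bezout}~(1) for $Z=\{0\}$. Suppose that $n\geq4$ and that $S$ contains a subvariety $Z$ of dimension $n-3$. Then $T=T(Z)$ has embedding dimension $d\geq4$ at $0$. By (1) and (2), $T$ has exactly one positive-dimensional component $\Gamma$. It is a curve of class $1$, and $T$ is generically reduced along it. By (3) and Proposition~\ref{genus}, we have $T=\Gamma$ and $p_a(\Gamma)=d+g$. Since $\Gamma$ generates $X$, its geometric genus is at least $d$. The singularity at $0$ contributes at least $d-1>g$ to $p_a(\Gamma)$, which is a contradiction.
\end{proof}

\section{Curves of minimal class}\label{s5}
We call an irreducible curve $\Gamma\subset X$ \emph{minimal symmetric} if it has class $1$ and $-\Gamma$ is a translate of $\Gamma$. For $n\geq5$, let $Z$ be the union of the $(n-4)$-dimensional components of $S$. Then $Z$ and $T(Z)$ are symmetric.

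\begin{proposition}\label{curve}
Assume that $n\geq5$, $g+2n\geq80$ and $Z\neq\emptyset$. Let $\fm$ be the maximal ideal of $T(Z)$ at $0$. If $\dim\fm^2/\fm^3\geq2d+g-1$, then $X$ contains a minimal symmetric curve.
\end{proposition}

We first treat the case where $T(Z)$ is a surface. The use of projectors goes back to Ran \cite{R}.

\begin{lemma}\label{surface}
If $n\geq5$, $Z\neq\emptyset$ and $\dim T(Z)=2$, then $X$ contains a minimal symmetric curve.
\end{lemma}
\begin{proof}
Put $k=n-2$. By Proposition~\ref{bezout}~(1), $T(Z)$ has a unique two-dimensional component $T$, which is symmetric and of class $1$. Likewise $Z\subset T(T)$ is irreducible of class $1$, and $Y=Z+T\subset B$ has dimension $k$ and class $1$. By \eqref{pont}, the map $Z\times T\to Y$ has degree $\binom k2$. Since $T(Y)$ has length at most $1$, the varieties $Y$ and $T$ have trivial stabilizers.

As $X$ is simple, the Gauss map $\gamma$ of $Y$ is generically finite. Take a Galois extension of $\mathbb{C}(\gamma(Y))$ containing $\mathbb{C}(Z\times T)$, and an equivariant smooth projective model $\Sigma$. A \emph{frame} is a dominant map $(z,t):\Sigma\to Z\times T$ such that $\gamma\circ(z+t)$ is the given map to $\gamma(Y)$. The Galois group acts transitively on frames.

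Choose an invariant ample class $\eta$ on $\Sigma$. Then $|f|^2=f^*\ell\cdot\eta^{k-1}$ is an invariant positive definite quadratic form on the group of maps $\Sigma\to X$ modulo constants. We scale it so that $|t|=1$ for frames. If $(z,t)$ is a frame, so is $(z,-t)$. Hence $|z+t|=|z-t|$, that is, $\langle z,t\rangle=0$.

Let $(z_i,t_i)$, $1\leq i\leq\binom k2$, be the frames with a given sum $b$. At a general point, we identify the tangent space of $\Sigma$ with $W=T_bY$ by $db$. Then $\pi_i=dt_i$ is a projector of rank $2$, and $dz_i=1-\pi_i$. Note that a dominant map $(z,t)$ is a frame as soon as $dz$ and $dt$ take values in $W$.

If $(z_i,t_j)$ is a frame, then $\langle t_i,t_j\rangle=\langle b,t_j\rangle=1$. So $t_i-t_j$ is a constant stabilizing $T$, and $i=j$. For $i\neq j$, the map $(z_i,t_j)$ is therefore not dominant, and $\rk(\pi_j\pi_i)\leq1$. Thus the $\Lambda^2\pi_i$ are orthogonal idempotents of rank one with sum $1$. Moreover, the volume forms of $T$ and $Z$ pull back under the $t_i$ and the $z_i$ to bases of $\Lambda^2W^\vee$ and $\Lambda^{k-2}W^\vee$. Taking a partial trace gives $\sum\pi_i=k-1$. So $\sum t_i-(k-1)b$ is constant, and
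\begin{equation}\label{sum}
\sum_{j\neq i}\langle t_i,t_j\rangle=k-2.
\end{equation}
By the statement on bases, applied to $b-2t_i$, there is a frame $(z',t')$ with sum $b-2t_i$ such that $(z',t_j)$ is a frame. Then $1-2\langle t_i,t_j\rangle=\langle t',t_j\rangle\leq1$. So all terms in \eqref{sum} are nonnegative.

Each $\pi_i$ is self-adjoint for the second fundamental form of $Y=Z+T$, which has trivial kernel. Hence $\pi_i\pi_j=0$ if and only if $\pi_j\pi_i=0$. Suppose that $i\neq j$ and $\pi_i\pi_j\neq0$, and put $a=z_i-t_j$. The kernel of $da=1-\pi_i-\pi_j$ is
$$
(\pi_iW\cap\Ker\pi_j)\oplus(\pi_jW\cap\Ker\pi_i).
$$
So $a(\Sigma)$ has dimension $k-2$, and $t_j$ is nonconstant on a general fiber of $a$. For general $x\in a(\Sigma)$, we thus find a curve $C\subset T$ with $x+C\subset Z$. Then $x+c-C\subset B$ for all $c\in C$. So the tangent space of $B$ at $x$ contains all tangent lines of $C$, and these span $T_0X$. Hence $a(\Sigma)\subset S$, that is, $a(\Sigma)=Z$. By the statement on bases, $(a,t_l)$ is a frame for some $l$. Therefore $|a|=|z_i|$, which gives $\langle t_i,t_j\rangle=\frac12$.

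By \eqref{sum}, at most $2(k-2)$ indices $j\neq i$ satisfy $\pi_i\pi_j\neq0$. The other indices $j\neq i$ number at least $\binom{k-2}2$, so their $\Lambda^2\pi_j$ sum to $\Lambda^2(1-\pi_i)$. It follows that
$$
\Lambda^2(1+\pi_i)=2+2\Lambda^2\pi_i-\Lambda^2(1-\pi_i)
$$
commutes with every $\Lambda^2\pi_j$. Hence the $\pi_i$ commute, and they are the $\binom k2$ coordinate projectors of rank $2$ for some basis of $W$. We index them by pairs. The maps $t_{12}\pm(t_{13}-t_{23})$ have rank one, and their sum is $2t_{12}$. So $[2]T$ is a sum of two curves. Taking components of their preimages, we get $T=\Gamma+\Gamma'$.

Both curves generate $X$, and $d\geq4$. So their osculating planes at general points are independent, and the second fundamental form of $T$ is a pencil of diagonal quadrics. This pencil determines the tangent directions of the two summands. As $T$ has trivial stabilizer, $\Gamma\times\Gamma'\to T$ has degree at most $2$. By \eqref{pont}, this degree is $2m_1(\Gamma)m_1(\Gamma')$. Hence $\Gamma$ has class $1$, and $\Gamma'$ is a translate of $\Gamma$. Comparing with the decomposition $T=(-\Gamma)+(-\Gamma')$, we see that $-\Gamma$ is a translate of $\Gamma$.
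\end{proof}

\begin{proof}[Proof of Proposition~\ref{curve}]
Suppose that there is no such curve, and put $T=T(Z)$. By Lemma~\ref{surface} and Proposition~\ref{bezout}, we have $\dim T\leq1$ and $m=m_1(T)\leq3$. If $m=0$, then $T$ has length at most $30$, contrary to the hypothesis. No component of class $1$ is symmetric. So $T$ is generically reduced along its one-dimensional part $\Gamma$, we have $m\in\{2,3\}$, and $\Gamma$ is irreducible or has two components exchanged by $-1$.

By Proposition~\ref{bezout}~(4) and Proposition~\ref{genus}, the kernel of $\cO_T\to\cO_\Gamma$ has length at most $30+m(m-9)$. The Hilbert function of a reduced curve singularity is bounded by its multiplicity. Hence the multiplicity $\mu$ of $\Gamma$ at $0$ satisfies
\begin{equation}\label{mult}
\mu\geq2d+g-31-m(m-9).
\end{equation}
On the normalization $\tilde\Gamma$, the ideal $\fm$ defines a divisor $D$ of degree $\mu$. Let $f$ be the number of fixed points of $-1$ on $\tilde\Gamma$. The even part of $\cO_{2D}$ has dimension $\mu$, and the image of $\cO_\Gamma$ in it consists of constants. The odd part of $\cO_{3D}$ has dimension at least $(3\mu-f)/2$, and the image of $\cO_\Gamma$ in it has dimension at most $d$. By the Riemann-Hurwitz formula, $-\chi(\cO_{\tilde\Gamma})\geq f/2-2$. Adding these contributions and using Proposition~\ref{genus}, we get
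$$
\tfrac52\mu-d-3\leq-\chi(\cO_\Gamma)\leq m(d+g+m-2).
$$
With \eqref{mult}, this gives $2d-g\leq77$ if $m=3$, and $4d+g\leq91$ if $m=2$. Both contradict $2d-g=g+2n-2\geq78$.
\end{proof}

The last lemma is a variant of Welters' argument \cite{W}.

\begin{lemma}\label{welters}
Assume that $n\geq3$ and that $X$ contains a minimal symmetric curve. Then, for some $0\leq r\leq g$, the pair $(A,[\cL])$ is the pull-back of the Prym variety of a covering in $\mathcal{R}_{g-r,2(n+r)}$ by an isogeny of degree $2^r$.
\end{lemma}
\begin{proof}
Let $\tilde C$ be the normalization of the curve, and let $(J,\Theta)$ be its Jacobian. The dual $f:A\to J$ of $J\to X$ satisfies $f^*[\Theta]=\kappa[\cL]$ for some $\kappa$. The trace formula \cite[\S11.6]{BL} gives $\kappa d=\ell\cdot\tilde C=d$, so $\kappa=1$. Hence $A'=f(A)$ has induced type $(1^{[n+r-1]},2^{[g-r]})$, where $2^r$ is the order of $\Ker f$.

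If $A'=J$, the symmetry of the curve acts as $-1$ on $J$. So $\tilde C$ is hyperelliptic, which is the case $r=g$. Otherwise $A'$ has exponent $2$. Its norm endomorphism $N$ is symmetric and satisfies $N^2=2N$, so $1-N$ is an involution of $(J,\Theta)$. By the Torelli theorem, it comes up to sign from an involution of $\tilde C$, with quotient $C$. Thus $A'$ is the Prym variety or the image of the Jacobian of $C$. The type of the latter, and the type of an unramified Prym variety, has at most one entry $1$. Since $n\geq3$, $A'$ is a ramified Prym variety, and its type determines the genus of $C$ and the number of branch points.
\end{proof}

\section{Andreotti-Mayer loci}\label{s6}
Locally on the Siegel space, a basis of $H^0(\cL)$ is given by theta functions $\theta(z,\tau)$. By the heat equation \cite[Proposition~8.5.5]{BL}, $\partial\theta/\partial\tau_{kl}$ is a nonzero constant multiple of $\partial^2\theta/\partial z_k\partial z_l$.

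\begin{proof}[Proof of Proposition~\ref{example}]
A general polarized abelian variety of any type has empty higher base locus. Indeed, suppose that the minimal vanishing order of the theta functions along a local section $z(\tau)$ is $\mu\geq2$. Differentiating their derivatives of order $\mu-2$ with respect to $\tau$ shows that those of order $\mu$ vanish too, which is absurd.

We glue two abelian varieties, as Debarre \cite{D1} does for principal polarizations. Let $(A_1,\cL_1)$ and $(A_2,\cL_2)$ be very general of types $(1^{[n-3]},2)$ and $(1,2^{[g]})$. The base locus $B_1$ of the pencil $|\cL_1|$ has dimension $n-4$, and the base locus $B_2$ of $|\cL_2|$ is finite, by Theorem~\ref{martens}. It is nonempty, since after a translation all sections of $\cL_2$ are odd theta functions.

Choose nonzero points $k_i$ in the kernels of the two polarizations. Then $\cL_1\boxtimes\cL_2$ descends to a polarization $\cL$ of type $\Delta$ on
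$$
A=(A_1\times A_2)/\langle(k_1,k_2)\rangle.
$$
It is indecomposable, since the only proper nonzero abelian subvarieties are $A_1$ and $A_2$, and they meet in two points. We have
$$
H^0(\cL)=V_1^+\otimes V_2^+\oplus V_1^-\otimes V_2^-,
$$
where each $V_i^\pm$ is the pull-back of a complete linear system on $A_i/\langle k_i\rangle$. By the first paragraph, each $V_i^\pm$ has vanishing order at most $1$ everywhere. Hence $S(A,\cL)$ is the image of $B_1\times B_2$, which has dimension $n-4$. The number of moduli is
$$
\binom{n-1}2+\binom{g+2}2=(3g+2n-3)+\binom{n-3}2+\binom{g-1}2-2,
$$
and this exceeds $3g+2n-3$ in the stated range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{six}]
Let $(A,[\cL])$ be Hodge general with $\dim\Bs|\cL|\geq1$. By Proposition~\ref{bezout}~(1), $B$ contains a unique curve, and it is minimal symmetric. By Lemma~\ref{welters}, $(A,[\cL])$ lies in $\mathcal{P}_{g,6}$ or in one of finitely many subvarieties of dimension at most $3g+3-r$ with $r\geq1$. We apply this to a very general point of a component. Since $\mathcal{P}_{g,6}$ lies in the locus by \cite[Corollary~2.8]{I} and contains Hodge general points, the theorem follows.
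\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $\dim\mathcal{Y}\geq3g+2n-3=2d+g-1$. We show that $\mathcal{Y}=\mathcal{P}_{g,2n}$.

Let $(A,[\cL])$ be a very general point of $\mathcal{Y}$. It is Hodge general, so $\dim S=n-4$ by Theorem~\ref{martens}. Let $Z$ be as in Section~\ref{s5}. We lift $\mathcal{Y}$ locally to the Siegel space and argue as in \cite{AM} and \cite[Lemma~4.2]{I}. A general point of any component of $S(A,\cL)$ extends to a local section $z(\tau)$ of the higher base loci over $\mathcal{Y}$. Differentiate $\theta(z(\tau),\tau)=0$ and apply the heat equation. This shows that the Hessians of all theta functions at points of $\varphi^{-1}(Z)$ annihilate the tangent space of $\mathcal{Y}$. So they span a subspace of codimension at least $2d+g-1$ in $\Sym^2(T_0A)^\vee$.

These Hessians are the quadratic terms of the generators of the ideal of $T(Z)$ at $0$, and the generators have no terms of lower degree. Hence $\dim\fm^2/\fm^3\geq2d+g-1$. By Proposition~\ref{curve} and Lemma~\ref{welters}, $(A,[\cL])$ is the pull-back of a Prym variety in $\mathcal{P}_{g-r,2(n+r)}$ by an isogeny of degree $2^r$. Such points depend on at most $3g+2n-3-r$ parameters. Therefore $r=0$ and $\mathcal{Y}\subset\mathcal{P}_{g,2n}$, and equality follows by comparing dimensions.
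\end{proof}

\end{document}
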